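\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\sc Which Carnot Groups Have Integrable Geodesics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc abstract}

Montgomery, Shapiro and Stolin found a Carnot group whose geodesic flow is not algebraically completely integrable, and they expected the same of the generic Carnot group of step greater than two. We prove this and determine the exceptions. If the step is at most two, or the coadjoint orbits have dimension at most two, then every metric is integrable. On every other Carnot group an open dense set of metrics fails to be integrable, even by meromorphic, non-commuting integrals on the cotangent bundle. In rank two we decide the question for each individual metric. On the group of unipotent 4 by 4 matrices we show that no metric is integrable. The results carry over to the subLaplacian in the universal enveloping algebra.

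\section{Introduction}

The geodesics of the Heisenberg group can be written down with sines and cosines. Those of the Engel and Cartan groups can be written down with elliptic functions. Carnot groups, of which these are the first examples, are the tangent cones of subRiemannian manifolds \cite{Mi}, so one would like to continue the list. Montgomery, Shapiro and Stolin \cite{MSS} showed that this cannot always be done: the standard metric on the unipotent 4 by 4 matrices is not algebraically completely integrable. They expected nonintegrability to be the rule as soon as the step exceeds two. {\bf We prove that it is the rule, and we name all the groups which are exceptions to it.}

A {\sc Carnot group} is a simply connected Lie group $G$ with Lie algebra
$$\g=V_1\oplus\dots\oplus V_r,\qquad [V_1,V_j]=V_{j+1},\qquad V_r\ne0=V_{r+1}.$$
Its {\sc step} is $r$ and its {\sc rank} is $\dim V_1$. By a {\sc metric} we mean an inner product on $V_1$.

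The work since \cite{MSS} has dealt with particular groups. Butler \cite{Bu}, continuing work with Gelfreich \cite{BG}, found a horseshoe in the original example, and asked whether any metric on that group is integrable. Lokutsievskiy and Sachkov \cite{LS} proved that the free groups of step at least four are not Liouville integrable. Bravo-Doddoli \cite{Br} proved nonintegrability for the jet space $J^2(\R^2,\R)$. Numerical evidence for two free groups is given in \cite{BBKM}. Kruglikov, Vollmer and Lukes-Gerakopoulos \cite{KVL} excluded integrals of low degree on several groups of rank two, and exhibited an integrable metric of step four. Further integrable families are given in \cite{BLP}.

\subsection{The geodesic flow}

For $X,Y,\ldots\in\g$ we write $x,y,\ldots$ for the corresponding linear functions of $\mu\in\g^*$, so that $\{x,y\}=\mu[X,Y]$. A metric with orthonormal basis $X_i$ has Hamiltonian $H=\frac12\sum x_i^2\in S^2V_1$. Write $H\mu\in V_1$ for the differential of $H$ at $\mu$. On $T^*G=G\times\g^*$ the geodesic equations are
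$$\dot g=gu,\qquad \dot\mu=\mu\circ\ad_u,\qquad u=H\mu .$$

Let $2k$ be the dimension of a typical coadjoint orbit. As in \cite{MSS}, $H$ is {\sc algebraically completely integrable} if there are $k$ rational functions on $\g^*$ which commute with each other and with $H$, and which are independent on a typical orbit. The typical orbit is cut out by rational Casimirs. So it is the same to ask for $\dim\g-k$ such functions, independent on $\g^*$.

Our negative results rule out a much weaker property. Call $H$ {\sc weakly integrable} if it has first integrals $F_j$, meromorphic near the point $(e,0)$ of the complexified $T^*G$, such that the common kernel of the $dF_j$ is isotropic at a generic point. This includes Liouville integrability and non-commutative integrability by real analytic functions on $T^*G$.

An algebraically completely integrable $H$ is weakly integrable. To see this, add to its integrals the momentum map of the left translations. Each fibre of that map projects onto a coadjoint orbit, and the symplectic form restricts on the fibre to the pull-back of the form on the orbit, up to sign. Thus we will not need the assumption, made in \cite{MSS}, that integrability descends from $T^*G$ to $\g^*$.

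{\sc remark.} Integrals which are polynomial in the momenta with smooth coefficients, as in \cite{KVL}, are covered too, because their coefficients are analytic. We use an interpolation argument as in \cite{KM}. Regular points of the exponential map at $g_0$ exist \cite{Ag}, and so are dense. Choose enough of them, $p_i$, to determine a polynomial of the given degree. For $g$ near $g_0$, solve $\exp_g p_i(g)=\exp_{g_0}p_i$ analytically. The value of the integral at $p_i(g)$ equals its value at the far end of the geodesic, which lies in a fixed fibre. So this value is analytic in $g$.

\section{The theorems}

Call $\g$ {\sc elementary} if its step is at most two, or it has an abelian ideal of codimension one, or it is the direct sum of an abelian algebra and the Cartan algebra (the free algebra of rank two and step three). In the last two cases the coadjoint orbits have dimension at most two.

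\begin{theorem}\label{generic}
If $\g$ is elementary, every metric is algebraically completely integrable. If $\g$ is not elementary, there is an open dense set of metrics, of full measure, none of which is weakly integrable.
\end{theorem}

The theorem holds one group at a time, so it confirms the expectation of \cite{MSS} in whichever family of groups one cares to work. For example, among the nilpotentizations of generic distributions at generic points, the only elementary ones of step at least three are the Engel and Cartan algebras.

In rank two we can say exactly which metrics are integrable.

\begin{theorem}\label{ranktwo}
Let $\g$ have rank two, with orthonormal basis $X_1,X_2$, and put $X_3=[X_1,X_2]$. Suppose that $\g$ has an abelian ideal of codimension one, or that
\begin{equation}\label{serre}
[X_1,[X_1,X_3]]=[X_2,[X_2,X_3]],\qquad [X_1,[X_2,X_3]]=0 .
\end{equation}
Then the metric is algebraically completely integrable. In all other cases it is not weakly integrable.
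\end{theorem}

The relations (\ref{serre}) have solutions of every step. The one of step four is the integrable example of \cite{KVL}. They fail whenever $\dim V_4\ge2$, and they fail for every metric on the parabolic and hyperbolic $(2,3,5,6)$ groups of \cite{KVL}.

Let $\n$ be the algebra of strictly lower triangular 4 by 4 matrices.

\begin{theorem}\label{four}
If $\n$ is a graded quotient of $\g$, then no metric on $G$ is weakly integrable.
\end{theorem}

This applies to the unipotent matrices of any size at least four, and to the free groups of rank and step at least three. It contains the main theorem of \cite{MSS}.

We do not find all the integrable metrics on the remaining groups of rank three or more. Such metrics do occur, for instance on the Engel-type groups of \cite{BLP}. Nor do we prove anything about entropy, or about general $C^\infty$ integrals.

\section{The integrable cases}\label{sec:int}

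If the orbits have dimension at most two, then $H$ itself is the only integral needed. For a codimension one abelian ideal this is in \cite{BLP}.

The case of step two is well known. Here $\mu_2=\mu|_{V_2}$ is constant and $\dot\mu_1=B\mu_1$, with $B=B(\mu_2)$ skew-symmetric. For typical $\mu_2$ the image of $B$ is a sum of $k$ orthogonal invariant planes. The symmetric operators commuting with $B$ are defined by linear equations over $\R(\mu_2)$. So we can choose one, $S$, which is rational in $\mu_2$ and which at one typical point acts on the planes by distinct scalars. The functions $\langle S^jB\mu_1,B\mu_1\rangle$, $0\le j<k$, are the required integrals. This proves the first half of Theorem \ref{generic}.

Now assume (\ref{serre}), with $r\ge3$. For $X=X_1+iX_2$ the relations say
$$\ad_X^3\bar X=0=\ad_{\bar X}^3X .$$
These are the Serre relations of type $A_1^{(1)}$. They present the positive part of the loop algebra of $\mathfrak{sl}_2$ \cite[Theorems 7.4 and 9.11]{Kac}. Hence $\g$ is a graded quotient of $\bigoplus_{j\ge1}\mathfrak s_jt^j$. Here the bracket is the cross product in $\R^3$, with $\mathfrak s_j=\langle e_1,e_2\rangle$ for $j$ odd and $\mathfrak s_j=\langle e_3\rangle$ for $j$ even.

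A graded ideal which meets one degree contains all higher degrees. So $\g^*$ is the space of polynomials $L=\sum_{j=1}^r\mu_jt^j$ with $\mu_j\in\mathfrak s_j$, except that for odd $r$ the top coefficient may be confined to a line. We rotate that line to $\R e_1$.

As is usual for loop algebras \cite{RS}, take $I_j$ to be the coefficient of $t^{2j}$ in $\frac12|L|^2$, for $1\le j\le r$. Then $I_1=H$. For $j\ge l$,
$$\{I_j,I_l\}=\sum\det(\mu_c,\mu_p,\mu_q),$$
summed over $c+p+q=2j+2l$ with $p<2j$ and $q<2l$. The terms with $c<2j$ cancel under the exchange of $c$ and $p$. When $c\ge2j$ the restrictions on $p,q$ are automatic, and the terms cancel under the exchange of $p$ and $q$. So the $I_j$ commute.

Their differentials are the coefficients of $L\cdot dL$. These are independent at $L=te_1+t^re_3$ for $r$ even, and at $L=te_2+t^re_1$ for $r$ odd. If $\dim V_r=2$ they remain independent when we add the Casimir $\mu_r\cdot e_2$. With $m=\lfloor r/2\rfloor$ we now have $\dim\g-m$ independent commuting functions. The orbit through $t^re_3$, respectively $t^re_1$, has dimension $2m$. So $k\ge m$, and we have enough integrals. This proves the first half of Theorem \ref{ranktwo}.

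\section{The monodromy of a null line}

From now on $r\ge3$, and we complexify everything. Fix a nonzero real $\phi\in V_3^*$. We extend a form on one layer by zero on the other layers. For $X\in V_1$ define $\theta_X\in V_1^*$ by
$$\theta_X(A)=\phi[X,[X,A]] .$$
Then $\theta_X(X)=0$. Also $\theta$ is not identically zero, since otherwise $\phi[A,[B,C]]$ would be alternating, and so would vanish by the Jacobi identity. Put
$$\Lambda=\{(X,H)\in V_1\times S^2V_1:\ \theta_X\neq0,\ H\theta_X=X\},$$
where $H$ may be degenerate. This is an affine bundle over $\{\theta_X\ne0\}$. So it is smooth and irreducible, and $\dim\Lambda=\dim S^2V_1$.

For $(X,H)\in\Lambda$ let $\mu^0=\phi-\frac12\theta_X$, and consider the {\sc null line}
$$\gamma(s)=(\exp sX,\ \mu^0\circ e^{s\ad_X}).$$
The restriction of its covector to $V_1$ is $\frac12(s^2-1)\theta_X$. Therefore $\gamma$ is a complex trajectory of $H$, of energy zero, with $\dot s=\frac12(s^2-1)$.

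Let $\ell_\pm$ be simple loops based at $s=0$ around $s=\pm1$. Continuing the flow of $H$ along these loops gives two germs $g_\pm$ of symplectic maps fixing $\gamma(0)$. Their Taylor coefficients are holomorphic functions on $\Lambda$. Let $\Gamma_n$ be the Zariski closure of the group generated by their $n$-jets.

The next lemma is a monodromy version of the theorem of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}, which goes back to Ziglin \cite{Z}. See \cite{MP2,AZ} for non-commutative versions. We give a proof in the form we need.

\begin{lemma}\label{mrs}
If $H$ is weakly integrable, the identity component $\Gamma_n^0$ is abelian for every $n$.
\end{lemma}

{\bf Proof.} Let $\delta_a$ be the dilation which multiplies $V_j$ by $a^j$. The map $(g,\mu)\mapsto(\delta_ag,a^{r+1}\mu\circ\delta_a^{-1})$ multiplies $H$ and the symplectic form $\omega$ by constants. As $a\to0$ it contracts $T^*G$ to $(e,0)$. So we may assume that the integrals are defined on a ball containing the loops $\gamma(\ell_\pm)$. Their germs $F_j=A_j/B_j$ at $\gamma(0)$ are then invariant under $g_\pm$.

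Modulo terms of order $n$, the equations $(A_j\circ g)B_j=A_j(B_j\circ g)$ and $g^*\omega=\omega$ are algebraic conditions on the $n$-jet of $g$. So they hold on $\Gamma_n$. The maps $\Gamma_{n+1}\to\Gamma_n$ are onto. Hence any two elements of the Lie algebra of $\Gamma_n$ extend to formal vector fields $\xi,\eta$ which preserve $\omega$ and kill every $F_j$.

The common kernel of the $dF_j$ is isotropic over the field of meromorphic germs. It stays isotropic over the fraction field of the formal power series. Thus $\omega(\xi,\eta)=0$. Since $\xi$ and $\eta$ are symplectic, $[\xi,\eta]$ is the Hamiltonian vector field of $\pm\omega(\xi,\eta)$, and so vanishes. \qed

We turn this into an equation which can be continued analytically over $\Lambda$. Write $(\cdot,\cdot)$ for the group commutator. Given an integer $N\ge1$, put
$$w_1=(g_+,g_-),\qquad w_2=(c,(a,c)),\quad\text{where } a=(g_+g_-)^N,\ c=(a,g_-^N).$$

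\begin{lemma}\label{laws}
There is an $N$, depending only on $\dim G$, such that $w_2=1$ whenever $H$ is weakly integrable. If in addition the pairing $\phi[\cdot,\cdot]$ on $V_1\times V_2$ has rank one, then $w_1=1$.
\end{lemma}

{\bf Proof.} Some finite subgroup $\Phi\subset\Gamma_n$ meets every component \cite[Lemme 5.11]{BS}. Taking linear parts embeds $\Phi$ in $GL(2\dim G,\C)$. By Jordan's theorem it has a normal abelian subgroup $\Phi'$ of index at most $J$, where $J$ depends only on $\dim G$. Take $N=J!$. All $N$th powers lie in $\Gamma_n^0\Phi'$, whose commutators lie in $\Gamma_n^0$. So the jets of $c$ and $(a,c)$ commute, for every $n$.

If the pairing has rank one, the coadjoint orbit $\mathcal O$ of $\mu^0$ has dimension two. Consider the linearized flow along $\gamma$. Its monodromy fixes the generators of the left translations. On $T\mathcal O$ it preserves area and fixes the direction of the flow pointwise, so it is unipotent there. On $\g^*/T\mathcal O$ the linearized equation is solved by composition with $e^{s\ad_X}$, which is single-valued. So $g_\pm$ have unipotent linear parts, and their jets are unipotent. An algebraic group generated by unipotent elements is connected. Thus $\Gamma_n=\Gamma_n^0$. \qed

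\section{Residues}

When $H$ is close to a product $xy$, the monodromy can be computed by residues. The use of such complex first-order integrals goes back to Poincar\'e and Kozlov; see \cite{Ko}.

Take $X,Y,Z\in V_1$ with $[X,Y]\ne0$, and a constant $E$. Write $Y(s)=e^{s\ad_X}Y$ and $y(s)=\mu(Y(s))$, and likewise for $Z$. These are polynomials in $s$. If $s_1\ne s_2$ are simple zeros of $y(s)$, then locally in $\mu$ we can form the functions
$$\rho_i=\frac{z(s_i)^2-E}{y'(s_i)},\qquad
\W_1=\{\rho_1,\rho_2\},\qquad
\W_2=\{\W_1,\{\rho_1+\rho_2,\W_1\}\}.$$
The flow of $x$ only shifts $s$, so the $\rho_i$ commute with $x$. We say that $\W_j$ {\sc vanishes for} $X,Y,Z$ if it is zero for every $E$, every $\mu$ with $x=0$, and every pair of simple zeros.

\begin{proposition}\label{res}
Let $j=1$ or $2$.

(a) Suppose $\theta_X(Y)=1$ and $\theta_X(Z)=0$, so that $(X,xy+\epsilon z^2)\in\Lambda$. If $w_j=1$ at these points for all $\epsilon$, then $\W_j$ vanishes for $X,Y,Z$.

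(b) If $w_j=1$ on all of $\Lambda$, then $\W_j$ vanishes for all $X,Y,Z$.
\end{proposition}

{\bf Proof.} (a) Put $H_\epsilon=xy+\epsilon z^2$ and
$$K_\epsilon=x+\epsilon\,(z^2-E)/y .$$
Then $H_\epsilon-\epsilon E=yK_\epsilon$. So near the loops, the trajectories of $H_\epsilon$ of energy $\epsilon E$ are those of $K_\epsilon$ on $\{K_\epsilon=0\}$.

Let $k_\pm$ be the flow of $K_\epsilon$ continued along the closed time paths $\ell_\pm$. For small $\epsilon$ these maps are defined on a fixed neighborhood of $\gamma(0)$. The flow of $K_0=x$ is single-valued, and $y(s)=\frac12(s^2-1)$ at $\mu^0$. Variation of constants gives
$$k_+=\mathrm{id}+2\pi i\epsilon\,\vec\rho_1+O(\epsilon^2),\qquad
k_-=\mathrm{id}+2\pi i\epsilon\,\vec\rho_2+O(\epsilon^2),$$
where $s_1,s_2$ are the zeros near $1,-1$, and the arrow denotes the Hamiltonian vector field. The leading term of a commutator is the bracket of the leading terms. Hence
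$$w_j(k_+,k_-)=\mathrm{id}+C\epsilon^{m}\,\vec\W_j+O(\epsilon^{m+1}),$$
with $C\ne0$, and with $m=2$ for $j=1$, $m=5$ for $j=2$.

The maps $k_\pm$ and $g_\pm$ induce the same holonomy on the local trajectories in $\{K_\epsilon=0\}$. The identity $w_j(g_+,g_-)=1$ holds on a neighborhood independent of small $\epsilon$, by analyticity. So $w_j(k_+,k_-)$ moves each point of $\{K_\epsilon=0\}$ along its own local trajectory. Letting $\epsilon\to0$, we find that $\vec\W_j$ is parallel to $\vec x$ on $\{x=0\}\subset T^*G$. That is, $\W_j$ is constant on $\{x=0\}$ near $\gamma(0)$, for every $E$. The coefficient of $E^l$ in $\W_j$ is homogeneous in $\mu$ of degree $1-2l\ne0$. So the constant is zero.

The triples $(\mu,s_1,s_2)$ with $s_1\ne s_2$ and $x=y(s_1)=y(s_2)=0$ form a vector bundle over the set of pairs $s_1\ne s_2$. This variety is irreducible, and $\W_j$ is a rational function on it, regular where both zeros are simple. We have shown that it is zero on an open subset, so it is zero everywhere.

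(b) Scaling $Y$ scales the $\rho_i$, and adding a multiple of $Y$ to $Z$ does not change them. So (a) applies whenever $\theta_X(Y)\ne0$. Such pairs $X,Y$ are dense. The vector bundle above depends continuously on the pair as long as $[X,Y]\neq0$, and the claim follows by continuity. \qed

To compute the brackets, identify $T^*_\mu\g^*$ with $\g$. Differentiating $y(s_i)=0$ gives $ds_i=-Y(s_i)/y'(s_i)$. Therefore
\begin{align}
d\big(y'(s_i)\big)&=Y'(s_i)-\kappa_iY(s_i), &\kappa_i&=y''(s_i)/y'(s_i),\label{dy}\\
d\big(z(s_i)\big)&=Z(s_i)-\lambda_iY(s_i), &\lambda_i&=z'(s_i)/y'(s_i).\label{dz}
\end{align}

The following situation will arise twice. Let $U\subset V_1$ be a hyperplane with $[U,U]=[U,V_2]=0$, and suppose that the ideal $\mathfrak a=U\oplus V_2\oplus\dots\oplus V_r$ is not abelian. Let $n+2$ be the lowest degree occurring in $[\mathfrak a,\mathfrak a]$, so that $n\ge2$. Take $X\notin U$. Then $V_{j+1}=\ad_X^jU$ for $1\le j\le n$.

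Let $\mu$ vanish in degrees above $n+2$, and put $\beta(A,B)=\mu[A,\ad_X^nB]$ for $A,B\in U$. Since $\ad_X$ is a derivation, $\mu[\ad_X^iA,\ad_X^jB]$ equals $(-1)^i\beta(A,B)$ when $i+j=n$, and is zero otherwise. Thus
\begin{equation}\label{beta}
\mu[A(s_1),B(s_2)]=\beta(A,B)\frac{(s_2-s_1)^n}{n!},\qquad \beta(B,A)=(-1)^{n+1}\beta(A,B).
\end{equation}
By the definition of $n$ we can choose $\mu$ so that $\beta\ne0$. If $\beta(\cdot,Y)\ne0$, then $\ad_X^jY\ne0$ for $j\le n$. In that case the coefficients of $1,s,\dots,s^n$ in $y(s)$ can be chosen freely, keeping $\beta$ and $x=0$ fixed.

\section{Rank two}

\begin{lemma}\label{two}
Let $\g$ have rank two. Let $X,Y$ be a basis of $V_1$, with $X$ not a multiple of a real vector. If $\W_1$ vanishes for $X,Y,0$, then $\g$ has an abelian ideal of codimension one, or $\ad_X^3Y=0$.
\end{lemma}

{\bf Proof.} The hypothesis says that $\{y'(s_1),y'(s_2)\}=0$ on $\{x=0\}$. Put $C=\mu[Y(s_1),Y(s_2)]$. By (\ref{dy}) the bracket is
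$$\partial_1\partial_2C-\kappa_1\partial_2C-\kappa_2\partial_1C+\kappa_1\kappa_2C ,$$
where $\partial_i=\partial/\partial s_i$. For $C=\delta^n$, with $\delta=s_2-s_1$, this equals $\delta^{n-2}P_n$, where
$$P_n=(\delta\kappa_1+n)(\delta\kappa_2-n)+n .$$

We claim that for $n$ odd, $P_n$ is not identically zero on the polynomials of any given degree at least three. Indeed $\kappa_i=2\sum_{j\ne i}(s_i-s_j)^{-1}$, where the $s_j$ are all the zeros. Let $s_3\to s_1$. Then $\kappa_1\to\infty$, while
$$\delta\kappa_2-n\ \longrightarrow\ 4-n+2\sum_{j\ge4}\frac{\delta}{s_2-s_j}.$$
This limit is nonzero for generic positions of the other zeros, which proves the claim.

Suppose that $\dim V_3=2$ and $\ad_X^3Y\ne0$. Take $\mu$ vanishing in degrees above four, with $\mu(\ad_X^3Y)\ne0$. Then $y(s)$ can be any cubic with the given leading coefficient. We can vary $\mu[Y,[X,Y]]$ without changing $y(s)$, and this adds an arbitrary multiple of $\delta$ to $C$. So $P_1=0$ on cubics, a contradiction.

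Suppose that $\dim V_3=1$. There is a real line $U\subset V_1$ with $[U,V_2]=0$, and $X\notin U$. The $\rho_i$ commute with $x$, so their bracket on $\{x=0\}$ depends only on their restrictions to $\{x=0\}$. We may therefore change $Y$ by a multiple of $X$, and assume that it spans $U$. If $\mathfrak a$ is not abelian, then (\ref{beta}) applies with $\beta(Y,Y)\ne0$. So $n$ is odd, $n\ge3$, and $C$ is a nonzero multiple of $\delta^n$. The polynomial $y(s)$ has arbitrary zeros, and we can take its degree to be $n$ or $n+1$. Again this contradicts the claim. \qed

{\bf Proof of Theorem \ref{ranktwo}.} Let $H$ be weakly integrable. We may assume $r\ge3$, since otherwise (\ref{serre}) holds. We have $H=xy$ with $X=(X_1+iX_2)/\sqrt2$ and $Y=\bar X$. The number $\theta_X(Y)$ is a nonzero multiple of $\phi[X_1,X_3]+i\phi[X_2,X_3]$, which is not zero because $\phi$ is real. Replacing $X,Y$ by $cX,Y/c$ we arrange that $\theta_X(Y)=1$. Then $(X,H)\in\Lambda$.

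Since $\dim V_2=1$, Lemma \ref{laws} gives $w_1=1$. Now apply Proposition \ref{res}(a) with $Z=0$, and then Lemma \ref{two}. The equation $\ad_X^3\bar X=0$ is (\ref{serre}). The converse was proved in Section \ref{sec:int}. \qed

\section{Generic metrics}

We regard $V_2^*$ as a space of 2-forms on $V_1$, by $\nu(A,B)=\nu[A,B]$. In the next lemma all spaces are real.

\begin{lemma}\label{cases}
If $r\ge3$, then one of the following holds.

(A) There are $\nu\in V_2^*$ and $X,Y,Z\in V_1$ with
$$\nu(X,Z)=1,\qquad \nu(X,Y)=\nu(Y,Z)=0,\qquad [Y,[Y,X]]\ne0 .$$

(B) $\g$ is the direct sum of a Carnot algebra of rank two and an abelian algebra.

(C) $\dim V_2\ge2$, and there is a hyperplane $U\subset V_1$ with $[U,U]=[U,V_2]=0$.
\end{lemma}

{\bf Proof.} Assume that (A) fails. Write $Y^\nu$ for the kernel of $\nu(Y,\cdot)$. Then
\begin{equation}\label{notA}
\nu|_{Y^\nu}\ne0\quad\Longrightarrow\quad \ad_Y^2\,Y^\nu=0 ,
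\end{equation}
since otherwise a generic $X\in Y^\nu$ and a suitable $Z\in Y^\nu$ would satisfy (A).

Suppose that some $\nu$ has rank at least four. Then (\ref{notA}) applies to every $Y$, and shows that $\theta_Y$ is a multiple of $\nu(Y,\cdot)$. The same is true for every $\nu'\in V_2^*$ near $\nu$. So $\nu'(Y,\cdot)$ and $\nu(Y,\cdot)$ are proportional for all $Y$, and hence $\nu'$ is proportional to $\nu$. Thus $V_2$ is a line $\R T$. The Jacobi identity now gives $\nu\wedge\phi[\cdot,T]=0$, which forces $\nu$ to have rank two. This is a contradiction.

So all nonzero forms in $V_2^*$ have rank two. If $\dim V_2=1$, the kernel of $\nu$ is central and we have (B).

Let $\dim V_2\ge2$. It is classical that a linear space of decomposable 2-forms is either $\Lambda^2$ of a three-dimensional space of 1-forms, or consists of multiples $\ell\wedge\alpha$ of one 1-form $\ell$. By (\ref{notA}), $\ad_Y^2V_1=0$ whenever $Y$ lies in the kernel of a nonzero $\nu$. In the first case every $Y$ lies in such a kernel, so $\theta=0$, which is impossible.

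In the second case every $Y\in U=\ker\ell$ lies in such a kernel, and $[U,U]=0$. Take $X\notin U$, so that $V_2=[X,U]$. The expression $[Y,[X,Y']]$ is symmetric in $Y,Y'\in U$ and vanishes on the diagonal. So $[U,V_2]=0$, and we have (C). \qed

\begin{lemma}\label{caseA}
In case (A), $\W_2$ does not vanish for all $X,Y,Z$.
\end{lemma}

{\bf Proof.} Take $X,Y,Z,\nu$ as in (A), and $\psi\in V_3^*$ with $\psi[Y,[X,Y]]\ne0$. Adding a multiple of $Y$ to $X$, we may assume that $\psi[X,[X,Y]]\ne0$ as well. Let $E=0$, and suppose that $\W_2$ vanishes.

The $\rho_i$ are functions on $\mathfrak b^*$, where $\mathfrak b$ is the subalgebra generated by all the $Y(s)$ and $Z(s)$. Since $\nu(Y,Z)=0$, the form $\nu$ kills $[\mathfrak b,\mathfrak b]$. So translation by $t\nu$ is a Poisson automorphism of $\mathfrak b^*$. It fixes $y(s)$ and adds $ts$ to $z(s)$. As $t\to\infty$,
$$t^{-2}\rho_i(\mu+t\nu)\ \longrightarrow\ \sigma_i=s_i^2/y'(s_i)$$
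locally uniformly. Hence the expression $\W_2$, formed from the $\sigma_i$, also vanishes on $\{x=0\}$.

Restrict to the Poisson submanifold on which $\mu$ equals $\psi$ in degree three and zero in higher degrees. There $y(s)=c\,((s-p)^2-q^2)$ with $c\neq0$ constant and $p,q$ free. The bracket $\{y(0),y'(0)\}=\psi[Y,[X,Y]]$ is a nonzero constant, so $\{p,q\}$ is a nonzero constant times $1/q$. With $s_{1,2}=p\pm q$ we find
$$\sigma_1+\sigma_2=2p/c,\qquad \sigma_1-\sigma_2=f/c,\qquad f=q+p^2/q .$$
The operator $\{p,\cdot\}$ is a nonzero multiple of $D=q^{-1}\partial_q$. So $\W_2$ is a nonzero multiple of $\{Df,D^2f\}$. But
$$Df=q^{-1}-p^2q^{-3},\qquad D^2f=3p^2q^{-5}-q^{-3},$$
and the Jacobian of these two functions is $12p^3q^{-9}\ne0$. \qed

\begin{lemma}\label{caseBC}
In cases (B) and (C), if $\W_1$ vanishes for all $X,Y,Z$, then $\g$ is elementary.
\end{lemma}

{\bf Proof.} In case (B) apply Lemma \ref{two} to the summand of rank two. If it has no abelian ideal of codimension one, then $\dim V_3=2$, and $\ad_X^3Y=0$ for generic, hence for all, $X,Y$. In rank two $V_4$ is spanned by these elements, because $[A,[B,X_3]]$ is symmetric in $A,B\in V_1$. So the summand is the Cartan algebra.

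In case (C) suppose that $\mathfrak a$ is not abelian, and use (\ref{beta}). Choose $Y,Z\in U$ generically. Then $[X,Y]$ and $[X,Z]$ are independent, $\beta(Z,Y)\ne0$, and $\beta(Y,Y)\ne0$ if $n$ is odd. Since $n\ge2$, we can give $y(s)$ two simple zeros with $y'(s_1)\ne y'(s_2)$. Put $z_i=z(s_i)$. By (\ref{dz}) and (\ref{beta}),
$$\{z_1,z_2\}=\frac{(s_2-s_1)^n}{n!}\,\beta(Z-\lambda_1Y,\,Z-\lambda_2Y).$$
Vary $t=\mu[X,Z]$, keeping $\beta$ and $y(s)$ fixed. Then $\lambda_i=t/y'(s_i)+\text{const}$. For $n$ odd the last factor is quadratic in $t$, with leading coefficient $\beta(Y,Y)/(y'(s_1)y'(s_2))\ne0$. For $n$ even it equals $(\lambda_1-\lambda_2)\beta(Z,Y)$, which is not constant in $t$. So for large $t$ we have $\{z_1,z_2\}\ne0$, and also $z_1\ne z_2$.

Changing $\mu(Z)$ adds the same constant to $z_1$ and $z_2$ and does not affect their bracket. So we can make $z_1=-z_2\neq0$. Take $E=z_1^2$. At this point $d\rho_i=2z_i\,dz_i/y'(s_i)$, and therefore $\W_1\ne0$. This contradiction shows that $\mathfrak a$ is abelian. \qed

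{\bf Proof of Theorem \ref{generic}.} Let $\g$ be non-elementary. Put $j=2$ in case (A), and $j=1$ in cases (B) and (C). In the last two cases the pairing $\phi[V_1,V_2]$ has rank one. So by Lemma \ref{laws}, every $(X,H)\in\Lambda$ with $H$ weakly integrable lies in the closed analytic subset $\Lambda_0=\{w_j=1\}$. By Proposition \ref{res}(b) and the last two lemmas, $\Lambda_0\ne\Lambda$. As $\Lambda$ is connected, $\Lambda_0$ has no interior.

The projection $\pi:\Lambda\to S^2V_1$ is dominant. Indeed, take $H=xy$ with $\theta_X(Y)=1$. The differential at $X$ of the map $X'\mapsto H\theta_{X'}$ has its image in the span of $X$ and $Y$. It sends $X$ to $2X$. Differentiating $\theta_X(X)=0$ shows that it sends $Y$ to $-Y$ modulo $X$. So $1$ is not an eigenvalue, and by the implicit function theorem $H'\theta_{X'}=X'$ is solvable for all $H'$ near $H$.

The two varieties have the same dimension. Hence $\pi$ is a finite covering over some Zariski open set $\Omega\ne\emptyset$, and $\pi(\Lambda_0)\cap\Omega$ is a closed analytic subset of $\Omega$ without interior. It contains all the weakly integrable $H\in\Omega$. A nonzero holomorphic function cannot vanish on a set of real points of positive measure. So the metrics in $\Omega\setminus\pi(\Lambda_0)$ form an open dense set of full measure. \qed

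\section{The 4 by 4 matrices}

Take $\phi$ to be the lower left entry on $\n$. For a matrix $X$ with subdiagonal entries $(\xi_1,\xi_2,\xi_3)$ we have
$$\theta_X=(\xi_2\xi_3,\,-2\xi_1\xi_3,\,\xi_1\xi_2).$$
This vanishes only on the three coordinate axes. Hence, for any metric, {\bf $\theta_X\ne0$ for every nonzero null vector $X$.} The rank being three, this is all that we use about $\n$.

{\bf Proof of Theorem \ref{four}.} Suppose that $H$ is weakly integrable. The subspace $\n^*\subset\g^*$ is invariant, and $H$ restricts on it to the Hamiltonian of a metric on $\n$. A solution of $H\theta_X=X$ in $\n$ lifts to one in $\g$, namely $H\theta_X$ computed in $\g$.

So the holonomy of the null line within any invariant submanifold of $\n^*$ is a homomorphic image of $\langle g_+,g_-\rangle$, compatibly with jets. By Lemma \ref{mrs} its jet groups are virtually abelian. A virtually abelian linear group generated by unipotent elements is abelian, since its Zariski closure is connected. From here on we work in $\n$.

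{\sc Step 1: the null lines.} Take a basis $X,Y,Z$ of $V_1$ with $\langle X,Y\rangle=\langle Z,Z\rangle=1$ and all other products zero. The null conic is parametrized by $X_\tau=X+\tau Z-\frac12\tau^2Y$, with $Y$ at infinity. The vectors $X_\tau,Y,X'_\tau$ form a basis of the same kind. Put
$$F(\tau)=\theta_{X_\tau}(X'_\tau),\qquad c(\tau)=\theta_{X_\tau}(Y).$$
At a zero of $F$ we have $H\theta_{X_\tau}=cX_\tau$ with $c\ne0$. So $X_\tau/c$ gives a null line.

The polynomial $F$ is not identically zero. Otherwise the factor of proportionality between $H\theta_X$ and $X$ would be a nowhere vanishing section of $\mathcal O(1)$ on the conic. So we can choose the basis with $\theta_Y(Z)\ne0$. The leading terms are then
$$F=-\tfrac14\theta_Y(Z)\,\tau^4+\cdots,\qquad c=\tfrac12\theta_Y(Z)\,\tau^3+\cdots .$$
Complex conjugation permutes the four zeros on the conic, and it has no fixed point there. So either all four are simple, or there are two double zeros.

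At a zero put $d=\phi[X'_\tau,[X_\tau,X'_\tau]]/c$. Since $X''_\tau=-Y$, we have $F'=c\,(d-1)$ there. If all the zeros are simple, the residue theorem for $c/F$ gives
\begin{equation}\label{sum}
\sum_{i=1}^4\frac1{d_i-1}=-2 .
\end{equation}
(Relations of this kind were used for homogeneous potentials by Maciejewski and Przybylska \cite{MP1}.)

{\sc Step 2: the equations.} Now choose the basis so that $X$ is one of the zeros, scaled so that $H\theta_X=X$. Thus $\theta_X(Y)=1$, $\theta_X(Z)=0$ and $d=\phi[Z,[X,Z]]$. Put
$$a=\phi[X,[Y,Z]],\qquad b=\phi[Z,[X,Y]].$$
By the Jacobi identity $\phi[Y,[X,Z]]=a+b$. Expanding $F$ gives
$$F(\tau)=(d-1)\tau-\tfrac32b\,\tau^2+\cdots .$$

We work on the invariant submanifold where $H=xy+\frac12z^2=0$ and $\mu|_{V_3}=\phi$. There $u=yX_\tau$ with $\tau=z/y$. Put $p=\mu[X,Y]$, $q=\mu[X,Z]$ and $m=\mu[Y,Z]$. In the time $s$ given by $ds=y\,dt$ the equations read
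\begin{gather*}
y'=p-\tau m,\qquad z'=q-\tfrac12\tau^2m,\qquad q'=d\tau-\tfrac12(a+b)\tau^2,\\
p'=1+b\tau+O(\tau^2),\qquad m'=a+O(\tau),
\end{gather*}
where the last two right hand sides are polynomials in $\tau$ with constant coefficients. The null line is $y=y_0=\frac12(s^2-1)$, $z=q=0$, $p=s$, $m=as$. Its first variations satisfy
\begin{equation}\label{ve}
z_1''=d\,z_1/y_0,\qquad p_1'=b\tau_1,\qquad m_1'=\text{const}\cdot\tau_1,\qquad y_1'=p_1-as\,\tau_1,
\end{equation}
with $\tau_1=z_1/y_0$ and $q_1=z_1'$.

{\sc Step 3: simple zeros.} The first equation in (\ref{ve}) has exponents $0,1$ at $s=\pm1$. If $d\ne0$, a solution holomorphic at one of these points must vanish there. So both local monodromies are unipotent and nontrivial. They commute, and hence have the same fixed line. This gives an entire solution. It is a polynomial, since infinity is a regular singular point. If its degree is $l$, then $d=l(l-1)/2$.

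At a simple zero $d\neq1$, so $d\in\{0,3,6,10,\dots\}$. Each term of (\ref{sum}) is then either $-1$ or lies in $(0,\frac12]$. With three or four terms equal to $-1$ the sum is at most $-\frac52$. With two or fewer it is greater than $-2$. So the zeros cannot be simple.

{\sc Step 4: a double zero.} Here $d=1$ and $b\ne0$. The solutions of the first equation in (\ref{ve}) are $z_1=\alpha y_0+\beta\chi$, where
$$\chi=y_0\log\frac{s-1}{s+1}+s=\frac2{3s}+O(s^{-3}),\qquad y_0\chi'-y_0'\chi=-1 .$$
The coefficients $\alpha,\beta$ are linear functions of the initial variation. They vanish on the direction of the flow, so they are defined on the tangent space to the local space of trajectories.

Let $k$ be the holonomy around $s=1$, and $h$ the holonomy around a large circle. Near infinity $\tau_1=\alpha+O(s^{-3})$. So none of the quadratures in (\ref{ve}) has a residue there, and $h=\mathrm{id}+h_2+\cdots$ with $h_2$ quadratic. When $\beta=0$ the whole first variation is polynomial. So the linear part of $k$ is $\xi\mapsto\xi+\beta(\xi)\eta$, for a vector $\eta$ with $\alpha(\eta)=2\pi i$ and $\beta(\eta)=0$.

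Both $k$ and $h$ have unipotent linear part, so they commute. Hence for all integers $j$,
$$h_2\big(\xi+j\beta(\xi)\eta\big)=h_2(\xi)+j\beta(h_2(\xi))\,\eta .$$
The coefficient of $j^2$ gives $h_2(\eta)=0$.

Now compute $h_2(\eta)$ directly. Start at a displacement $\epsilon\eta/2\pi i$, and write $z=\epsilon z_1+\epsilon^2z_2+\cdots$, and similarly for the other variables. Then $z_1=y_0$ and $\tau_1=1$, and $y_1$ is a polynomial with leading term $\frac12(b-a)s^2$. At second order
$$z_2'=q_2-\tfrac12as,\qquad q_2'=(z_2-y_1)/y_0-\tfrac12(a+b).$$
Therefore
$$z_2''-z_2/y_0=R(s),\qquad R=-y_1/y_0-a-\tfrac12b,\qquad R(\infty)=-\tfrac32b .$$
By variation of constants, going around the large circle changes the coefficient of $y_0$ in $z_2$ by
$$\oint\chi R\,ds=2\pi i\cdot\tfrac23R(\infty)=-2\pi i\,b\ne0 .$$
So $\alpha(h_2(\eta))\ne0$, a contradiction. \qed

\section{Other left-invariant metrics, and quantization}

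Nonintegrability of $H$ passes to any object which has $H$ as its leading term. We give two instances.

First let $K$ be the Hamiltonian of any left-invariant Riemannian metric on $G$, or of any left-invariant subRiemannian metric with bracket generating distribution. Its restriction $H$ to $V_1^*$ is positive definite, and so is a metric in our sense.

\begin{proposition}
If $K$ is completely integrable on $\g^*$ by functions meromorphic near $0$, then $H$ is algebraically completely integrable.
\end{proposition}

{\bf Proof.} Give the linear functions in $V_j$ the weight $j$. The Poisson bracket preserves weights, and $H$ is the lowest part of $K$. Together with the Casimirs we have $\dim\g-k$ independent commuting integrals of $K$.

Ziglin's lemma \cite{Z} says that independent meromorphic germs can be replaced by the same number of polynomials in them whose lowest homogeneous parts are independent. The weighted version follows by substituting powers for the coordinates. The lowest parts so obtained are rational. They commute with each other and with $H$. \qed

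With Theorem \ref{four}, this shows that no left-invariant Riemannian or subRiemannian metric on the unipotent 4 by 4 matrices is analytically integrable on $\n^*$. It answers the integrability half of Butler's question \cite{Bu}, for analytic integrals.

Finally, let $\widetilde H=\frac12\sum X_i^2\in U(\g)$ be the subLaplacian. A complete system of commuting left-invariant operators would have $\dim\g-k$ algebraically independent members.

\begin{proposition}
If $\widetilde H$ lies in a commutative subalgebra of $U(\g)$ containing $\dim\g-k$ algebraically independent elements, then $H$ is algebraically completely integrable.
\end{proposition}

So for the nonintegrable metrics of Theorems \ref{generic}, \ref{ranktwo} and \ref{four}, the subLaplacian belongs to no such system.

{\bf Proof.} As in \cite{MSS} we pass to principal symbols. A standard count keeps them independent. Let $M=\dim\g-k$, and let the given elements have degree at most $D$. Order the Poincar\'e--Birkhoff--Witt monomials by degree, and then lexicographically.

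The polynomials of degree at most $n$ in the given elements form a space of dimension $\binom{n+M}{M}$. So they have that many distinct leading exponents, each of size at most $nD$. If the leading exponents of the subalgebra spanned a space of dimension less than $M$, there could be only $O(n^{M-1})$ of these. Hence $M$ of its elements have linearly independent leading exponents. Their principal symbols have the same leading exponents, and so are algebraically independent. These symbols Poisson commute with each other and with $H$. \qed

\end{document}
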